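# Real Time Solution of the Nonlinear Filtering Problem at a Cost Independent of the State Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Yau–Yau algorithm filters in real time and without memory by moving the heavy computation off-line, but its spatial basis grows exponentially with the state dimension. We remove this dependence, on a fixed time interval and for a fixed number of bounded measurable sensors. The signals covered include every stationary reversible Markov process. One explicit linear system of size $\varepsilon^{-o(1)}$, the same for all these models, reproduces the conditional law to accuracy $\varepsilon$ in total variation. Its size is $\exp(O(L\log\log L/\log L))$, where $L=\log(1/\varepsilon)$, and we prove that this order is optimal. From $N$ samples, the optimal estimate is obtained to any polynomial accuracy with $(\log N)^{O(1)}$ operations per sample. The off-line stage needs only simulations of the signal. Non-reversible diffusions, time-varying coefficients and a class of unbounded sensors are also treated.

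## I. Introduction

The filters of Kalman [1] and of Kalman and Bucy [2] set a standard that nonlinear filtering has tried to meet ever since. In the terminology of Luo and Yau [3], the standard has two parts:

- *Without memory:* a state of modest size is updated from the newest observation, and the old observations are discarded.
- *Real time:* each update is finished before the next observation arrives.

Nonlinear models rarely admit an exact finite-dimensional recursion; the cubic sensor is the classical counterexample [4]. One has to approximate, and the problem is to find the price of accuracy $\varepsilon$ for a state of dimension $n$.

One approach is the particle filter. On a fixed interval and with a bounded sensor, $r$ particles give an error of order $r^{-1/2}$ whatever $n$ is [5]. Thus about $\varepsilon^{-2}$ copies of the signal must be simulated on-line.

The other approach solves the Duncan–Mortensen–Zakai (DMZ) equation. The algorithm of Yau and Yau [6], and its time-varying extension [3], solve the partial differential equations off-line. What remains is a linear recursion for the coefficients in a spatial basis. A spectral basis [7] converges quickly for smooth data, but its size is exponential in $n$. Recent work attacks this obstacle with recurrent networks [8], quasi-Monte Carlo sampling [9] and a mean-field ansatz [10]; see the survey [11].

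The closest earlier work is the Wiener chaos method of Ocone [12] and of Lototsky, Mikulevicius and Rozovskii [13], [14], which separates the observations from the model. The recursive schemes of [13], [14] still use a spatial basis, and their error bounds are algebraic in the number of temporal modes. Model reduction errors can be bounded through Hankel operators [15], and rapid decay of Hankel singular values has been observed numerically for quantum filters [16]. We know of no earlier filter whose error is proved to be both uniform in $n$ and smaller than every power of its size.

In this paper we construct such a filter and show that its size is optimal up to a constant in the exponent. We also reduce the on-line work per sample from a power of $1/\varepsilon$ to a power of $\log(1/\varepsilon)$. No spatial smoothness is used. We use only analyticity in time, which reversible signals have automatically and with constants that do not involve $n$.

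Several tools are borrowed:

- Expanding in the gaps between integration times is the regular form of a Volterra series [17].
- Our basis is a Takenaka–Malmquist system [18].
- Approximation of analytic semigroups by exponentials on geometric scales is standard in fast convolution methods [19].
- Terms are selected by the summability argument of [20].
- The two-level on-line scheme is in the spirit of [21].

The paper is organized as follows. Section II describes the model and the algorithm, and Section III states the main theorems. Section IV contains two lemmas, and Section V proves the theorems. The lower bound is in Section VI. Section VII verifies our hypothesis for time-invariant and time-varying models, and Section VIII concludes. Two proofs are deferred to the appendices.

## II. Model and Algorithm

We observe
$$dy_t=h(x_t,t)\,dt+dW_t,\qquad y_0=0,\qquad 0\le t\le T, \tag{2.1}$$
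where $W$ is a standard $m$-dimensional Brownian motion independent of the signal. The signal $(x_t)_{t\ge0}$ is a measurable process in a Polish space. The case to keep in mind is the diffusion $dx_t=f\,dt+G\,dv_t$ in $\mathbb R^n$. The sensor $h$ is Borel and, except in Corollary 5.2, $|h_j|\le H$ for each $j$.

Let $\pi_t$ be the law of $x_t$ given $\{y_s:s\le t\}$. Let $Q$ be the reference measure, under which the signal has its original law and $y$ is an independent Brownian motion. Put
$$\Lambda_t=\exp\Big(\int_0^th\cdot dy-\frac12\int_0^t|h|^2ds\Big),\qquad \sigma_t(\varphi)=E_Q[\varphi(x_t)\Lambda_t\mid y_s,\ s\le t].$$
Then $\pi_t=\sigma_t/\sigma_t(1)$, and $\sigma_t(1)$ is the density of the physical law of the observations with respect to $Q$ [5]. For a diffusion, $\sigma_t$ solves the DMZ equation.

For gaps $g_0,\dots,g_k>0$, set $s_i=g_0+\dots+g_{i-1}$. For $\mathbf j\in\{1,\dots,m\}^k$ define
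$$K^\varphi_{\mathbf j}(g_0,\dots,g_k)=E\big[h_{j_1}(x_{s_1},s_1)\cdots h_{j_k}(x_{s_k},s_k)\,\varphi(x_{s_{k+1}})\big].$$
Iterating $d\Lambda=\Lambda\,h\cdot dy$ and averaging over the signal gives the chaos expansion [12], convergent in $L^2(Q)$:
$$\sigma_t(\varphi)=\sum_{k\ge0}\sum_{\mathbf j}\int_{0<s_1<\dots<s_k<t}K^\varphi_{\mathbf j}(s_1,s_2-s_1,\dots,t-s_k)\,dy^{j_1}_{s_1}\cdots dy^{j_k}_{s_k}. \tag{2.2}$$

Write $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. Our hypothesis is the following.

**Condition (A).** There are $\theta\in(0,\pi/2)$, $M\ge1$ and $\omega\ge0$ such that, for all $k$, $\mathbf j$ and Borel $|\varphi|\le1$, the function $K^\varphi_{\mathbf j}$ extends holomorphically to $\Sigma_\theta^{k+1}$ and satisfies
$$|K^\varphi_{\mathbf j}(g)|\le MH^k\exp\Big(\omega\sum_i\operatorname{Re}g_i\Big).$$

For a stationary reversible Markov signal and any bounded time-independent sensor, (A) holds with $\theta=\pi/4$, $M=1$, $\omega=0$; see Section VII.

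We now describe the algorithm. Let $\lambda_0,\lambda_1,\dots$ be the sequence
$$1;\quad 1,2;\quad 1,2,4;\quad 1,2,4,8;\quad\dots,$$
whose $q$-th round ($q\ge0$) is $1,2,\dots,2^q$. Define functions on $[0,\infty)$ by
$$e_l'=-\lambda_le_l-2\sum_{i<l}\sqrt{\lambda_l\lambda_i}\,e_i,\qquad e_l(0)=\sqrt{2\lambda_l}. \tag{2.3}$$
For a parameter $\beta>0$, put $\psi_l(g)=\sqrt\beta\,e_l(\beta g)$.

A *word* of order $k$ is a sequence $w=(l_0,j_1,l_1,\dots,j_k,l_k)$ with $l_i\ge0$ and $1\le j_i\le m$. To each word we attach a process and a finite signed measure:
$$Z_w(t)=\int_{0<s_1<\dots<s_k<t}\psi_{l_0}(s_1)\psi_{l_1}(s_2-s_1)\cdots\psi_{l_k}(t-s_k)\,dy^{j_1}_{s_1}\cdots dy^{j_k}_{s_k},$$
$$\nu_w(\varphi)=\int_{(0,\infty)^{k+1}}K^\varphi_{\mathbf j}(g)\prod_{i=0}^ke^{-(\beta+\omega)g_i}\psi_{l_i}(g_i)\,dg. \tag{2.4}$$
For $k=0$ this means $Z_{(l)}=\psi_l$. Given two more parameters $\alpha,R\ge1$, let
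$$|w|=\alpha k+\sum_{i=0}^k\sqrt{l_i},\qquad \mathcal I=\{w:|w|\le R\},\qquad r=\#\mathcal I.$$

**Proposition 2.1.** *The vector $Z=(Z_w)_{w\in\mathcal I}$ solves a closed linear system*
$$dZ=\mathbf AZ\,dt+\sum_{j=1}^m\mathbf B_jZ\,dy^j \tag{2.5}$$
*with constant triangular matrices. These matrices and $Z(0)$ depend only on $m,\alpha,\beta,R$.*

*Proof.* For words of order zero this is (2.3). Otherwise $Z_{(u,j,l)}(t)=\int_0^t\psi_l(t-s)Z_u(s)\,dy^j_s$, so
$$dZ_{(u,j,l)}=-\beta\Big(\lambda_lZ_{(u,j,l)}+2\sum_{i<l}\sqrt{\lambda_l\lambda_i}\,Z_{(u,j,i)}\Big)dt+\sqrt{2\beta\lambda_l}\,Z_u\,dy^j.$$
If $(u,j,l)\in\mathcal I$, then every word on the right is in $\mathcal I$. ∎

The algorithm has two stages.

- *Off-line:* compute the $\nu_w$, $w\in\mathcal I$. If only one statistic $\varphi$ is wanted, the $2r$ numbers $\nu_w(\varphi)$ and $\nu_w(1)$ suffice.
- *On-line:* run (2.5) and set
$$\hat\sigma_t=e^{(\beta+\omega)t}\sum_{w\in\mathcal I}Z_w(t)\,\nu_w,\qquad \hat\pi_t=\hat\sigma_t/\|\hat\sigma_t\|. \tag{2.6}$$

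Here $\|\nu\|=\sup_{|\varphi|\le1}|\nu(\varphi)|$ and $0/0=0$. For a statistic $|\varphi|\le1$, the estimate $\hat\varphi_t$ is $\hat\sigma_t(\varphi)/\hat\sigma_t(1)$ clipped to $[-1,1]$. We set it to $0$ if $\hat\sigma_t(1)\le0$.

In practice only the samples at $t_i=iT/N$ are available. Let $\mathcal G_i$ be generated by $y_{t_1},\dots,y_{t_i}$. The optimal filter is then the law $\pi_i^N$ of $x_{t_i}$ given $\mathcal G_i$, which is the normalization of $E_Q[\sigma_{t_i}\mid\mathcal G_i]$. Accordingly, we replace $Z(t_i)$ in (2.6) by $z_i=E_Q[Z(t_i)\mid\mathcal G_i]$ and call the result $\hat\pi^N_i$.

Let $\Phi(t,s)$ be the fundamental matrix of (2.5). By independence of increments,
$$z_i=\mathbf M(y_{t_i}-y_{t_{i-1}})\,z_{i-1},\qquad \mathbf M(y)=E_Q[\Phi(t_1,0)\mid y_{t_1}=y]. \tag{2.7}$$
Since $\mathbf A$ preserves the order of a word and each $\mathbf B_j$ raises it, $\Phi$ has a finite chaos expansion. Hence $\mathbf M$ is a matrix polynomial whose degree is at most the largest order in $\mathcal I$. Its coefficients do not depend on the model.

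This leaves one question:

> *How large must $r$ be for accuracy $\varepsilon$, and how much work does each observation then cost?*

## III. Statements of the Main Theorems

Put
$$L=\log\frac1\varepsilon,\qquad \Psi(\varepsilon)=\frac{L\log\log L}{\log L},$$
so that $e^{C\Psi(\varepsilon)}=\varepsilon^{-o(1)}$ for every constant $C$. In this section the symbols $O$ and $o$, and the words "small" and "large", depend only on $\theta,m,M,\omega T,H^2T$, and on $\gamma$ in Theorem 3.2. *They do not depend on the state space.*

The first theorem bounds the size of the filter.

**Theorem 3.1.** *Assume (A), and let $0<p\le1$ and $0<\varepsilon<1$. One can choose $\alpha,\beta,R$, depending only on $p,\varepsilon,\theta,m,M,\omega,H,T$, so that*
$$E\|\pi_t-\hat\pi_t\|\le\varepsilon\sqrt{T/t}\quad(0<t\le T),\qquad E\|\pi^N_i-\hat\pi^N_i\|\le\varepsilon\sqrt{T/t_i}\quad(1\le i\le N), \tag{3.1}$$
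*for every $N$, and*
$$r\le\frac C{p^2}\Big(\frac{Me^{\omega T}}\varepsilon\Big)^p\exp(\kappa_pH^2T),\qquad \kappa_p=\Big(\frac{Cm}{p^2}\Big)^{4/p}. \tag{3.2}$$
*Here $C$ depends only on $\theta$. In particular, for small $\varepsilon$ one can achieve (3.1) with*
$$r\le\exp(10\,\Psi(\varepsilon)). \tag{3.3}$$

Theorem 6.1 shows that no filter can improve (3.3) beyond the constant $10$. The work per sample can nevertheless be far smaller than $r$.

**Theorem 3.2.** *Assume (A), and fix $\gamma\ge1$ and $|\varphi|\le1$. For large $N$ there is a recursive algorithm which, on receiving $y_{t_i}$, returns a number $\hat\varphi_i$ with*
$$E|\hat\varphi_i-\pi^N_i(\varphi)|\le N^{-\gamma},\qquad i=1,\dots,N.$$
*It performs $O((\log N)^{16\gamma+12})$ arithmetic operations per sample in the worst case. It stores $N^{o(1)}$ real numbers, including all precomputed ones.*

The last theorem shows that the dimension does not reappear off-line as an $n$-dimensional equation to be solved.

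**Theorem 3.3.** *Assume (A), fix $|\varphi|\le1$, and let $\varepsilon$ be small. The numbers $\nu_w(\varphi)$ and $\nu_w(1)$ may be replaced by Monte Carlo estimates that use $\varepsilon^{-2-o(1)}$ independent signal paths in total and occupy at most $\exp(10\Psi(\varepsilon))$ bits. With the expectation including the simulation,*
$$E|\hat\varphi_t-\pi_t(\varphi)|\le6\varepsilon\sqrt{T/t},\qquad 0<t\le T.$$

## IV. Notations and Preliminary

For random variables, $\|\cdot\|_s$ denotes the norm of $L^s(Q)$. The symbol $E$ without a subscript refers to the physical measure.

### A. The basis

**Lemma 4.1.**

1. *The $e_l$ form an orthonormal basis of $L^2(0,\infty)$. The functions $e_0,\dots,e_l$ span the solutions of $\prod_{i\le l}(\frac d{dg}+\lambda_i)u=0$.*
2. *For all $g>0$, $g\,e_l(g)^2\le2l+3$.*
3. *There are $C_0\ge1$ and $0<c\le1$, depending only on $\theta$, such that every holomorphic $F$ with $|F|\le1$ on $\Sigma_\theta$ satisfies*
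$$\Big|\int_0^\infty F(g)e^{-g}e_l(g)\,dg\Big|\le\frac{C_0\,e^{-c\sqrt l}}{\sqrt{2l+3}}.$$

The proof is in Appendix A.

### B. Technical lemma

**Lemma 4.2.** *For any approximation $\hat\sigma_t$ computed from the observations, and any $|\varphi|\le1$,*
$$E\|\pi_t-\hat\pi_t\|\le2E_Q\|\sigma_t-\hat\sigma_t\|,$$
$$E|\pi_t(\varphi)-\hat\varphi_t|\le\|\sigma_t(\varphi)-\hat\sigma_t(\varphi)\|_1+3\|\sigma_t(1)-\hat\sigma_t(1)\|_1.$$
*The same holds for sampled data, with $\sigma_{t_i}$ replaced by $E_Q[\sigma_{t_i}\mid\mathcal G_i]$.*

*Proof.* Each left side is the $Q$-expectation of $\sigma_t(1)=\|\sigma_t\|$ times the error. For the first bound,
$$\|\sigma_t\|\,\|\pi_t-\hat\pi_t\|\le\|\sigma_t-\hat\sigma_t\|+\big|\|\sigma_t\|-\|\hat\sigma_t\|\big|.$$
For the second, write $a,b,\hat a,\hat b$ for $\sigma_t(\varphi),\sigma_t(1),\hat\sigma_t(\varphi),\hat\sigma_t(1)$. If $\hat b>0$, then
$$b|\hat\varphi_t-a/b|\le\hat b|\hat\varphi_t-a/b|+2|b-\hat b|\le|\hat a-\hat ba/b|+2|b-\hat b|\le|\hat a-a|+3|b-\hat b|.$$
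If $\hat b\le0$, the left side is at most $b\le|b-\hat b|$. The sampled case is identical. ∎

## V. Proofs of the Main Theorems

### A. The size of the filter

We first estimate a single term of the expansion.

**Proposition 5.1.** *Assume (A), and let $\beta\ge C_0^2H^2e^{2c\alpha}$. For every word $w$ and every $t>0$,*
$$\|Z_w(t)\|_2^2\le\frac1t\sum_{i=0}^k(2l_i+3),\qquad \|\nu_w\|\,\|Z_w(t)\|_2\le\frac{C_0M}{\sqrt{\beta t}}\,e^{-c|w|}. \tag{5.1}$$

*Proof.* By the Itô isometry, $\|Z_w(t)\|_2^2=(\psi_{l_0}^2*\dots*\psi_{l_k}^2)(t)$. Multiply by $t=g_0+\dots+g_k$ inside the convolution. In the $i$-th resulting term, $g_i\psi_{l_i}(g_i)^2\le2l_i+3$ by Lemma 4.1, and the other factors have integral one. This proves the first inequality.

For $|\varphi|\le1$, the function $K^\varphi_{\mathbf j}(g)e^{-\omega\sum g_i}$ is holomorphic on $\Sigma_\theta^{k+1}$ and bounded by $MH^k$. Integrate it against $e^{-\beta g_0}\psi_{l_0}(g_0)$. The result is holomorphic in the remaining variables. By Lemma 4.1(3) and scaling, its bound is multiplied by $\beta^{-1/2}C_0(2l_0+3)^{-1/2}e^{-c\sqrt{l_0}}$. Repeating this in each variable gives
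$$\|\nu_w\|\le\frac{C_0M}{\sqrt\beta}\Big(\frac{C_0H}{\sqrt\beta}\Big)^k\prod_{i=0}^k\frac{e^{-c\sqrt{l_i}}}{\sqrt{2l_i+3}}. \tag{5.2}$$
Finally, $C_0H/\sqrt\beta\le e^{-c\alpha}$ and $\sum(2l_i+3)\le\prod(2l_i+3)$. ∎

*Proof of Theorem 3.1.* Set $s=cp/2$ and $D=6/s^2$, and choose
$$\alpha=\frac{\log(mD)}s,\qquad \beta=\frac1T+C_0^2H^2(mD)^{4/p},\qquad R=\frac2c\log\frac{2C_0DMe^{(\beta+\omega)T}}\varepsilon. \tag{5.3}$$
Since $e^{2c\alpha}=(mD)^{4/p}$, Proposition 5.1 applies.

*Step 1: counting words.* We have
$$S:=\sum_{l\ge0}e^{-s\sqrt l}\le1+\frac2{s^2}\le\frac D2,\qquad mSe^{-s\alpha}\le\frac12.$$
Summing over all words,
$$\sum_we^{-s|w|}=S\sum_{k\ge0}(mSe^{-s\alpha})^k\le D.$$
Because $s\le c/2$, it follows that
$$r\le De^{sR},\qquad \sum_{w\notin\mathcal I}e^{-c|w|}\le De^{-cR/2}. \tag{5.4}$$
The first inequality reads $r\le D\,(2C_0DMe^{(\beta+\omega)T}/\varepsilon)^p$. Since $D^p$ is bounded in terms of $\theta$, this gives (3.2).

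*Step 2: the full expansion.* Fix $k$, $\mathbf j$ and $\varphi$. The products $\prod_i\psi_{l_i}(g_i)$ form an orthonormal basis of $L^2((0,\infty)^{k+1})$. Therefore
$$K^\varphi_{\mathbf j}(g)\,e^{-(\beta+\omega)\sum g_i}=\sum_{l_0,\dots,l_k}\nu_w(\varphi)\prod_i\psi_{l_i}(g_i)$$
in $L^2$. By (5.2) and Lemma 4.1(2), the series converges locally uniformly on the open orthant. Both sides are continuous, so the identity holds at every point. By (5.1), the series also converges in $L^2$ on each slice $\sum g_i=t$.

Substituting in (2.2) gives
$$\sigma_t(\varphi)=e^{(\beta+\omega)t}\sum_wZ_w(t)\,\nu_w(\varphi).$$
By (5.1), the series $\sum_wZ_w(t)\nu_w$ converges absolutely in total variation, almost surely. Testing on a countable determining class shows that the identity holds between measures.

*Step 3: the error.* By (5.1), (5.3), (5.4) and $\beta T\ge1$,
$$e^{(\beta+\omega)t}\sum_{w\notin\mathcal I}\|\nu_w\|\,\|Z_w(t)\|_2\le\frac\varepsilon2\sqrt{T/t}. \tag{5.5}$$
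The left side bounds $E_Q\|\sigma_t-\hat\sigma_t\|$. It also bounds $\|\sigma_t(\varphi)-\hat\sigma_t(\varphi)\|_2$ for $|\varphi|\le1$. Conditioning on $\mathcal G_i$ increases neither quantity. Lemma 4.2 now gives (3.1).

*Step 4: the choice of $p$.* If $p=p_0\log\log L/\log L$ with $p_0$ fixed, then
$$\kappa_p\le L^{8/p_0+o(1)}. \tag{5.6}$$
Taking $p_0=9$, we obtain
$$\log r\le(9+o(1))\Psi(\varepsilon),\qquad \beta T=o(L),\qquad R=O(L). \tag{5.7}$$
This proves (3.3). ∎

### B. The on-line cost

The idea is to update the large vector only once every $\sqrt N$ samples. In between, a bounded chaos order suffices.

*Proof of Theorem 3.2.* Use the parameters of (5.7) with $\varepsilon=N^{-\gamma-1}$, and put $d=\lceil4\gamma\rceil+1$. Group the samples into blocks of $\lceil\sqrt N\rceil$. The blocks are intervals $(T_b,T_{b+1}]$, $b\ge0$, of length at most $\Delta=2T/\sqrt N$. There are at most $2\sqrt N$ of them.

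*Step 1: a second truncation.* Let $\Pi$ multiply each chaos kernel by the indicator that no block contains more than $d$ of the times $s_1,\dots,s_k$. This is an orthogonal projection in $L^2(Q)$.

For real arguments, $\sum_{\mathbf j}(K^\varphi_{\mathbf j})^2\le(mH^2)^k$. The ordered $k$-tuples with more than $d$ points in a given block have volume at most
$$\frac{\Delta^{d+1}}{(d+1)!}\,\frac{T^{k-d-1}}{(k-d-1)!}.$$
Summing over blocks and over $k$,
$$\|(I-\Pi)\sigma_t(\varphi)\|_2^2\le2\sqrt N\,(mH^2\Delta)^{d+1}e^{mH^2T}=O(N^{-d/2}). \tag{5.8}$$
Together with (5.5), this yields, for $t\ge T/N$,
$$\|\sigma_t(\varphi)-\Pi\hat\sigma_t(\varphi)\|_2\le\|(I-\Pi)\sigma_t(\varphi)\|_2+\|\sigma_t(\varphi)-\hat\sigma_t(\varphi)\|_2=O(N^{-\gamma-1/4}).$$
The same holds with $1$ in place of $\varphi$. By Lemma 4.2, it is therefore enough to compute
$$\mathbf c^{\mathsf T}E_Q[\Pi Z(t_i)\mid\mathcal G_i]$$
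for the two vectors $\mathbf c=(\nu_w(\varphi))_{w\in\mathcal I}$ and $\mathbf c=(\nu_w(1))_{w\in\mathcal I}$. The scalar factor in (2.6) cancels in the ratio.

*Step 2: local variables.* Let $\Phi^d(t,s)$ be the part of $\Phi(t,s)$ of chaos order at most $d$. A product of iterated integrals over disjoint intervals is the iterated integral of the product kernel. Hence, for $t\in(T_b,T_{b+1}]$,
$$\Pi Z(t)=\Phi^d(t,T_b)\,\Phi^d(T_b,T_{b-1})\cdots\Phi^d(T_1,0)\,Z(0). \tag{5.9}$$

The matrix $\mathbf A$ is block diagonal. Each block is $\beta$ times a leading section of the triangular system (2.3), with indices at most $R^2$. By the Cayley–Hamilton theorem and Lemma 4.1(1), there are constant matrices $\mathbf A_l$ with
$$e^{g\mathbf A}=\sum_{l\le R^2}\psi_l(g)\,\mathbf A_l.$$
The chaos kernels of $\Phi$ are $e^{g_k\mathbf A}\mathbf B_{j_k}\cdots\mathbf B_{j_1}e^{g_0\mathbf A}$. Consequently
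$$\Phi^d(t,T_b)=\sum_{v\in\mathcal V}Z^b_v(t)\,\mathbf C_v,\qquad \mathbf C_v=\mathbf A_{l_k}\mathbf B_{j_k}\cdots\mathbf B_{j_1}\mathbf A_{l_0}.$$
Here $\mathcal V$ consists of the words of order at most $d$ with all $l_i\le R^2$, and $Z^b_v$ is $Z_v$ with the time origin moved to $T_b$. The set $\mathcal V$ has $r_0=O((\log N)^{2d+2})$ elements.

The vector $(Z_v^b)_{v\in\mathcal V}$ solves a closed system like (2.5). Its conditional expectation $\zeta^b(t_i)$ given the samples therefore obeys a recursion like (2.7), with a polynomial of degree at most $d$. This costs $O(r_0^2)$ operations per sample.

*Step 3: scheduling.* Let $\zeta^b=\zeta^b(T_{b+1})$, and define
$$X_0=Z(0),\qquad X_{b+1}=\sum_v\zeta^b_v\,\mathbf C_vX_b.$$
The factors in (5.9) are independent, so their conditional expectations multiply. In block $b\ge1$, the required output is thus
$$\sum_{u,v\in\mathcal V}\zeta^b_u(t_i)\,\zeta^{b-1}_v\;\mathbf c^{\mathsf T}\mathbf C_u\mathbf C_vX_{b-1}. \tag{5.10}$$
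Once the $2r_0^2$ numbers $\mathbf c^{\mathsf T}\mathbf C_u\mathbf C_vX_{b-1}$ are known, (5.10) costs $O(r_0^2)$ operations.

These numbers and $X_{b-1}$ depend only on the data up to $T_{b-1}$. They can be computed from $X_{b-2}$ and $\zeta^{b-2}$ *during block $b-1$*, in $O(r_0^2r^2)=N^{o(1)}$ operations. Spread over the $\lceil\sqrt N\rceil$ samples of that block, this adds $O(1)$ operations to each. For $b=0$ the output is $\sum_u\zeta_u^0(t_i)\,\mathbf c^{\mathsf T}\mathbf C_uX_0$. The tables for $b=0,1$ involve no data and are precomputed.

The work per sample is $O(r_0^2)=O((\log N)^{16\gamma+12})$, and the storage is $O(r_0^2r^2)=N^{o(1)}$. ∎

### C. The off-line cost

*Proof of Theorem 3.3.* Use the parameters of (5.7). For $w\in\mathcal I$, draw independent exponential gaps $g_0,\dots,g_k$ of rate $\beta$ and an independent signal path. Put
$$U=\beta^{-k-1}\varphi(x_{s_{k+1}})\prod_{i=1}^kh_{j_i}(x_{s_i},s_i)\prod_{i=0}^ke^{-\omega g_i}\psi_{l_i}(g_i).$$
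By (2.4), $EU=\nu_w(\varphi)$. Since $\beta\ge H^2$, we also have $EU^2\le H^{2k}\beta^{-k-1}\le1/\beta$. In particular $\sqrt\beta\,|\nu_w(\varphi)|\le1$.

Average $J$ copies of $\sqrt\beta\,U$, clip the average to $[-1,1]$, and round it to precision $J^{-1/2}$. The result estimates $\sqrt\beta\,\nu_w(\varphi)$ with mean absolute error at most $2J^{-1/2}$.

For $w\in\mathcal I$ we have $\sum(2l_i+3)\le2R^2+3(R+1)\le9R^2$. By (5.1), the additional error in $\hat\sigma_t(\varphi)$ has mean absolute value at most
$$6e^{(\beta+\omega)T}rR\,J^{-1/2}\sqrt{T/t}.$$
By (5.7), this is at most $\varepsilon\sqrt{T/t}$ for some $J=\varepsilon^{-2-o(1)}$. Treat the statistic $1$ in the same way. Then (5.5) and Lemma 4.2 give the error bound.

We have used $2rJ=\varepsilon^{-2-o(1)}$ paths, each of mean duration $O(LT)$. The table has $O(rL)\le\exp(10\Psi(\varepsilon))$ bits. ∎

Since $\Pi$ and conditioning are contractions, the same estimate applies to Theorem 3.2. Polynomially many paths in $N$ suffice there.

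### D. Unbounded sensors and long horizons

Estimate (3.2) is explicit in $H$ and $T$, which gives two further results. Their proofs are in Appendix B.

**Corollary 5.2.** *Let $h=h(x)$ be unbounded. Suppose that (A) holds for all bounded sensors $h(x)$, with the same $\theta,M,\omega$, and that*
$$\sup_{t\le T}E\exp(c_1|h(x_t)|^\vartheta)\le C_1\quad\text{for some }c_1>0,\ \vartheta>2.$$
*Then (3.1) is achieved with $r\le\exp(O(\Psi(\varepsilon)))$, and Theorem 3.2 remains true. The constants now depend on $\theta,m,M,\omega,T,c_1,C_1,\vartheta$, and on $\gamma$ in Theorem 3.2.*

**Corollary 5.3.** *Let the signal be stationary, let $h=h(x)$, and assume (A). Let $\pi_{t,u}$ be the law of $x_t$ given the increments of $y$ on $[t-u,t]$. Suppose that $E\|\pi_t-\pi_{t,u}\|\le C_1e^{-\eta u}$ for all $u\le t$, where $C_1\ge1$ and $\eta>0$. Then, for each $p\in(0,1]$, there is a recursive filter of size*
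$$O\big(\varepsilon^{-p-2(p\omega+\kappa_pH^2)/\eta}\big)$$
*whose error is at most $3\varepsilon$ for all $t\ge\eta^{-1}\log(C_1/\varepsilon)$. The constant depends only on $p,\theta,m,M,\omega,H,C_1,\eta$.*

## VI. Lower Bound Estimate of the Size of a Filter

One might hope to beat (3.3) by adapting the basis to the model, or by using a nonlinear recursion. Neither helps.

**Theorem 6.1.** *Let $m=H=T=1$. For every small $\varepsilon$ there are a stationary reversible finite Markov chain and a sensor $|h|\le1$ with the following properties.*

1. *If a random measure $\hat\pi$ takes values in a fixed linear space $V$ and $E\|\pi_1-\hat\pi\|\le\varepsilon$, then $\dim V\ge\exp(\Psi(\varepsilon)/30)$.*
2. *Fix any way of describing estimators by binary strings, such as a program together with its off-line table. For some $|\varphi|\le1$, every estimator of $\pi_1(\varphi)$ with mean absolute error at most $\varepsilon$ needs at least $\exp(\Psi(\varepsilon)/30)$ bits.*

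*Proof.* Put $k=\lfloor L/(13\log L)\rfloor$ and $q=\lfloor\sqrt{\log k}\rfloor$. For small $\varepsilon$,
$$q^k\ge\exp(\Psi(\varepsilon)/30),\qquad e^{-3}k^{-12k}>\varepsilon. \tag{6.1}$$

*Step 1: the model.* The state is $(a,\xi)\in\{1,\dots,q\}^k\times\{\pm1\}^k$, with the uniform initial law. The labels $a$ never change. The spins jump at the rings of $q+1$ independent clocks, each of rate $k$.

- At clock $j\in\{1,\dots,q\}$, the spins with $a_i\ge j$ are multiplied by independent fair signs.
- At the last clock, $\xi$ is multiplied coordinatewise by a random vector $\zeta$ with law $2^{-k}(1+k^{-1}\sum_i\zeta_i)$.

Given $a$, this is a symmetric random walk on $\{\pm1\}^k$. The chain is therefore stationary and reversible. For $S\ne\emptyset$, the character $\xi_S=\prod_{i\in S}\xi_i$ decays at the rate
$$\rho(a,S)=k\Big(1+\max_{i\in S}a_i\Big)-\mathbf 1_{\{|S|=1\}}. \tag{6.2}$$

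Let $\chi_i=\xi_{i-1}\xi_i$, with $\xi_0=1$. For a real function $b$ of the labels, take
$$h=\frac1k\sum_{i=1}^k\chi_i,\qquad \varphi_b=b(a)\,\xi_k.$$
We shall prove that
$$E|\pi_1(\varphi_b)|\ge e^{-3}k^{-12k}\max|b|. \tag{6.3}$$

*Step 2: the kernel of order $k$.* The $\chi_i$ form a basis of the character group, and $\xi_i=\chi_1\cdots\chi_i$. Expand the $k$ factors $h$ in $K^{\varphi_b}$. A term has nonzero mean only if the product of its characters is trivial, that is, only if each $\chi_i$ is used exactly once.

Suppose they are used in the order of a permutation $\tau$. The increment of the walk over the gap $g_i$ is then evaluated by the character $\chi_{\tau(1)}\cdots\chi_{\tau(i)}$, which we call $\xi_{S_i(\tau)}$. Thus
$$K^{\varphi_b}(g_0,\dots,g_k)=(qk)^{-k}\sum_ab(a)\sum_\tau\prod_{i=1}^ke^{-\rho(a,S_i(\tau))\,g_i}. \tag{6.4}$$
The set $S_i(\tau)$ is never empty. It is a singleton exactly when $\{\tau(1),\dots,\tau(i)\}=\{1,\dots,i\}$, and then $S_i(\tau)=\{i\}$. So all the $S_i(\tau)$ are singletons only when $\tau$ is the identity.

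*Step 3: test functions.* The rates (6.2) lie among the $2q$ numbers $k(1+j)$ and $k(1+j)-1$, $1\le j\le q$. We construct $u_j$, supported in $[0,1/k]$, such that $\int u_j(g)e^{-\rho g}dg$ equals $1$ at $\rho=k(1+j)-1$ and vanishes at the other $2q-1$ values.

Let $u_j$ be a step function with $2q$ steps of width $\delta=1/(2qk)$. Then
$$\int u_j(g)e^{-\rho g}dg=P(e^{-\rho\delta})\,\frac{1-e^{-\rho\delta}}\rho,$$
where the coefficients of the polynomial $P$ are the step heights. Since $\rho\delta\le1$, the last factor is at least $\delta/2$.

The nodes $e^{-\rho\delta}$ lie in $[1/e,1]$. The distinguished node is at distance at least $1/(2eqk)$ from the node for $\rho=k(1+j)$, and at least $1/(4eq)$ from all the others. Lagrange interpolation gives $\sup|u_j|\le k^2(8eq)^{2q}$. Since $q\le\sqrt{\log k}$, it follows that $\|u_j\|_{L^2}\le k^2$ for large $k$.

*Step 4: proof of (6.3).* Let $G_a$ be the iterated integral of order $k$ on $[0,1]$ with kernel $\prod_{i=1}^ku_{a_i}(s_{i+1}-s_i)$, where $s_{k+1}=1$. Then $\|G_a\|_2\le k^{2k}$. The cube $[0,1/k]^k$ of gaps lies within the simplex, so (6.4) and Step 3 give
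$$E_Q[\sigma_1(\varphi_b)\,G_a]=(qk)^{-k}\,b(a).$$

Normalize $\max|b|=1$ and put $F=\sigma_1(\varphi_b)$. Since $q\le k$, we obtain $\|F\|_2\ge k^{-4k}$. Also $\|F\|_4\le\|\Lambda_1\|_4\le e^{3/2}$. By Hölder's inequality,
$$E|\pi_1(\varphi_b)|=\|F\|_1\ge\frac{\|F\|_2^3}{\|F\|_4^2}\ge e^{-3}k^{-12k}.$$

*Step 5: conclusion.* If $\dim V<q^k$, there is a $b$ with $\max|b|=1$ such that every element of $V$ annihilates $\varphi_b$. Then $E\|\pi_1-\hat\pi\|\ge E|\pi_1(\varphi_b)|>\varepsilon$. This proves the first assertion.

For the second, consider the $2^{q^k}$ functions $b$ with values $\pm1$. By (6.1) and (6.3), the corresponding variables $\pi_1(\varphi_b)$ are more than $2\varepsilon$ apart in mean. No estimator serves two of them, so one of them needs a string of length at least $q^k$. ∎

**Remark 6.2.** Some hypothesis such as (A) is necessary. Let $x_t=x_0+t\bmod1$ with $x_0$ uniform, and let $h(x)=1-2x$ on $[0,1)$. If $\dim V=r\ge1$, then $V$ annihilates some $\varphi=\sum_{l=1}^{r+1}b_l\sin2\pi lx$ with $\sum b_l^2=1$. The first chaos kernel of $\sigma_1(\varphi)$ is $\sum b_l(\pi l)^{-1}\cos2\pi l(1-s)$. Its norm is at least a constant times $1/r$, while $\sup|\varphi|\le\sqrt{r+1}$. The Hölder argument of Step 4 shows that the error is at least a constant times $r^{-9/2}$.

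## VII. Examples

### A. The time-invariant case

Let the signal be Markov, with a strongly continuous transition semigroup $P_t$ on $L^2(\mu)$, where $\mu$ is a probability measure. Let $x_0$ have density $u_0\in L^2(\mu)$. For any bounded Borel $h=h(x)$,
$$K^\varphi_{\mathbf j}(g)=\int u_0\;P_{g_0}h_{j_1}P_{g_1}\cdots h_{j_k}P_{g_k}\varphi\;d\mu. \tag{7.1}$$
Hence (A) holds with $M=\|u_0\|_{L^2(\mu)}$ whenever $P_z$ is holomorphic on $\Sigma_\theta$ and $\|P_z\|\le e^{\omega\operatorname{Re}z}$.

*Reversible signals.* By the spectral theorem, $P_z$ is a holomorphic family of contractions for $\operatorname{Re}z>0$. We may take $\theta=\pi/4$ and $\omega=0$, and $M=1$ for a stationary start. This covers Langevin diffusions $dx=-\nabla V\,dt+\sqrt2\,dv$ with arbitrary confining, possibly nonconvex, potentials. It also covers Glauber dynamics and reversible stochastic partial differential equations. The constants are the same for all of them.

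*Non-reversible diffusions.* Let $\mu=e^{-V}dx$ on $\mathbb R^n$, with $V$ smooth. Suppose $P_t$ is generated by the closure of the form
$$\mathcal E(u,v)=\int\big[(a\nabla u)\cdot\nabla\bar v-(b\cdot\nabla u)\,\bar v\big]\,d\mu.$$
Here $a$ is a measurable real matrix, not necessarily symmetric, with $\xi\cdot a\xi\ge a_-|\xi|^2$ and operator norm at most $a_+$, and $|b|\le B$.

Choose $\theta\le\pi/3$ with $a_-\cos\theta-a_+\sin\theta\ge a_-/2$. For $|\arg z|\le\theta$, Young's inequality gives, with norms in $L^2(\mu)$,
$$\operatorname{Re}\big(z\,\mathcal E(u,u)\big)\ge|z|\Big(\frac{a_-}4\|\nabla u\|^2-\frac{B^2}{a_-}\|u\|^2\Big). \tag{7.2}$$
The form is thus sectorial, so $P_z$ is holomorphic [22, Ch. VI and IX]. By (7.2), $\|P_z\|\le e^{|z|B^2/a_-}$. Condition (A) follows with $\omega=2B^2/a_-$. The dimension does not appear, and the drift may grow arbitrarily through $V$. Two cases deserve mention.

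- For $dx=-(I+\mathbf J)\nabla V\,dt+\sqrt2\,dv$, with $\mathbf J$ constant and antisymmetric, we have $\omega=0$, and $\theta$ depends only on $\|\mathbf J\|$.
- For the signal of [3] with bounded drift and a uniformly elliptic diffusion matrix that is bounded with bounded derivatives, take $V=\sqrt{1+|x|^2}+\text{const}$. Here $\log M$ and $\omega$ may grow with $n$. They enter (3.2) only through $(Me^{\omega T})^p$, with $p$ as small as we please.

### B. The time-varying case

Now let $a$, $b$ and $h$ depend on $t\in[0,T']$, where $T'>T$. Assume that they are real-analytic in $t$ with values in $L^\infty$, and that the transition operators solve the backward equation for the forms $\mathcal E_t$. We reduce this case to (A) by a change of clock. Put
$$\Theta(\tau)=\frac{T'\tau}{1+\tau},\qquad \tilde x_\tau=x_{\Theta(\tau)},\qquad \tilde h(\cdot,\tau)=\sqrt{\Theta'(\tau)}\,h(\cdot,\Theta(\tau)),\qquad d\tilde y_\tau=\frac{dy_{\Theta(\tau)}}{\sqrt{\Theta'(\tau)}}.$$
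This is a model of the form (2.1), with the same information, on the horizon $\Theta^{-1}(T)$.

For $\tau\in\Sigma_\theta$ we have
$$|\Theta(\tau)-\Theta(|\tau|)|\le T'\theta,\qquad |\Theta'(\tau)|\le T',\qquad |\arg\Theta'(\tau)|\le2\theta.$$
So for small $\theta$ the coefficients extend holomorphically to $\Theta(\Sigma_\theta)$, with at most doubled bounds and at least half the ellipticity.

For $\tau\in\Sigma_\theta\cup\{0\}$ and $g\in\Sigma_\theta$, define $P(\tau,g)\varphi=u(0)$, where
$$-\langle\partial_su,v\rangle+g\,\Theta'(\tau+sg)\,\mathcal E_{\Theta(\tau+sg)}(u,v)=0\quad(0<s<1),\qquad u(1)=\varphi.$$
After decreasing $\theta$, these forms satisfy an estimate like (7.2). Lions' theorem [23, Ch. XVIII] states that such a parabolic problem is an isomorphism from $L^2(0,1;\mathcal D)\cap H^1(0,1;\mathcal D')$ onto $L^2(0,1;\mathcal D')\times L^2(\mu)$, where $\mathcal D$ is the form domain. This isomorphism depends holomorphically on $(\tau,g)$, and hence so does its inverse. The energy estimate gives $\|P(\tau,g)\|\le e^{\omega\operatorname{Re}g}$ for some $\omega$.

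For real arguments, $P(\tau,g)$ is the transition operator of $\tilde x$. Replace $P_{g_i}$ in (7.1) by $P(s_i,g_i)$, with $s_0=0$, and replace the sensors by $\tilde h_{j_i}(\cdot,s_i)$. This proves (A) for the new model, with $2H\sqrt{T'}$ in place of $H$.

The samples of $y$ become independent Gaussian integrals of $\tilde y$ over consecutive intervals of length comparable to $1/N$. The proofs in Section V use nothing more about them. The only change is that the matrices in (2.7) depend on the step. As in [3], the read-only table then grows with the number of steps, here to $N^{1+o(1)}$ entries. The work per sample is unchanged.

## VIII. Conclusion

For signals satisfying (A), a single linear system serves as a memoryless filter in every state dimension. Its size is $\exp(O(L\log\log L/\log L))$, and Theorem 6.1 shows that this order is optimal. It can be run with polylogarithmic work per sample after a Monte Carlo off-line stage.

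The results have limits. They are asymptotic in the accuracy, the number of sensors is fixed, and the constants grow exponentially with $H^2T$. We count operations in exact arithmetic and report no numerical experiments. Corollary 5.2 does not reach the cubic sensor with a Brownian signal. The sharp constant between $1/30$ and $10$ remains open.

## Appendix A. Proof of Lemma 4.1

The Laplace transform of $e_l$ is
$$\hat e_l(z)=\frac{\sqrt{2\lambda_l}}{z+\lambda_l}\,b_l(z),\qquad b_l(z)=\prod_{i<l}\frac{z-\lambda_i}{z+\lambda_i}.$$
Indeed, $b_{i+1}-b_i=-\sqrt{2\lambda_i}\,\hat e_i$, and summing this identity gives the transform of (2.3).

*Part 1.* Write (2.3) for the indices up to $l$ as $e'=\mathbf ae$. Then $\mathbf a$ is stable and $\mathbf a+\mathbf a^{\mathsf T}=-e(0)e(0)^{\mathsf T}$. The Gram matrix is the unique solution of $\mathbf aX+X\mathbf a^{\mathsf T}=-e(0)e(0)^{\mathsf T}$, so it is the identity.

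By the Cayley–Hamilton theorem, $e_0,\dots,e_l$ solve the stated equation of order $l+1$. Being independent, they span its solutions. Since $1$ occurs infinitely often among the $\lambda_i$, the span of all the $e_l$ contains every $g^ie^{-g}$. It is therefore dense.

*Part 2.* The function $g\,e_l'(g)$ has Laplace transform $-(z\hat e_l)'$, and
$$(z\hat e_l)'=\hat e_l\Big(\frac{\lambda_l}{z+\lambda_l}+\sum_{i<l}\frac{2\lambda_iz}{z^2-\lambda_i^2}\Big).$$
On the imaginary axis, each of the $l+1$ fractions has modulus at most one. By Plancherel's theorem, $\|g\,e_l'\|_{L^2}\le l+1$. Hence
$$g\,e_l(g)^2=\int_0^g\big(e_l^2+2s\,e_le_l'\big)\,ds\le2l+3.$$

*Part 3.* In this part $C$ depends only on $\theta$. For $\operatorname{Re}z<1$, put
$$G(z)=\int_0^\infty F(g)e^{(z-1)g}\,dg.$$
Rotating the ray of integration to $\arg g=\pm3\theta/4$ extends $G$ holomorphically. It also gives $|G(z)|\le C/|z-1|$ for $|\arg(z-1)|\ge(\pi-\theta)/2$. By Parseval's identity and Cauchy's theorem,
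$$\int_0^\infty F(g)e^{-g}e_l(g)\,dg=\frac1{2\pi i}\int_\Gamma G(z)\,\hat e_l(z)\,dz,\qquad \Gamma=\Big\{\tfrac12+s\,e^{\pm i(\pi-\theta)/2}:s\ge0\Big\}.$$
The move from the imaginary axis to $\Gamma$ is allowed because the integrand is holomorphic in between and is $O(|z|^{-2})$.

On $\Gamma$ we have $|z|\ge\frac12$, $|\arg z|\le(\pi-\theta)/2$ and $|G(z)|\le C/|z|$. Moreover $\sqrt{2\lambda_l}/|z+\lambda_l|\le|z|^{-1/2}$, and every factor of $b_l$ has modulus at most one.

For $i\ge0$, the part of $\Gamma$ with $2^{i-1}\le|z|<2^i$ has length at most $C2^i$. By compactness and scaling, $|z-2^i|/|z+2^i|\le\varrho$ on this part, where $\varrho<1$ depends only on $\theta$. If $l$ belongs to round $q$, then $2^i$ occurs at least $(q-i)_+$ times among $\lambda_0,\dots,\lambda_{l-1}$. The integral is therefore at most
$$C\sum_{i\ge0}2^{-i/2}\varrho^{(q-i)_+}\le C(q+1)\max(\varrho,2^{-1/2})^q.$$
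Since $l<(q+2)^2/2$, the claim follows. ∎

## Appendix B. Proofs of Corollaries 5.2 and 5.3

*Proof of Corollary 5.2.* Clip each component of $h$ to $[-H,H]$, and mark the resulting objects with a superscript $H$. Given the signal, the two laws of the observations are shifts of Wiener measure. Their relative entropy is $\frac12\int_0^T|h-h^H|^2(x_s)\,ds$. By Pinsker's inequality,
$$E_Q\|\sigma_t-\sigma^H_t\|\le\|\Lambda_t-\Lambda^H_t\|_1\le\Big(E\int_0^T|h-h^H|^2(x_s)\,ds\Big)^{1/2}\le Ce^{-c_1H^\vartheta/4}.$$
This is at most $\varepsilon$ for some $H=O(L^{1/\vartheta})$. Run the filter of the clipped model on the actual observations. The extra error is added before Lemma 4.2 is applied, and it is absorbed by dividing $\varepsilon$ by three.

In (5.6) take $p_0>8/(1-2/\vartheta)$. Then $\kappa_pH^2T\le L^{1-c'}$ for some $c'>0$ and small $\varepsilon$. Hence $\log r=O(\Psi(\varepsilon))$ and $R=O(L)$. In the proof of Theorem 3.2, the bound (5.8) gains a factor $N^{o(1)}$, which the margin $N^{-1/4}$ absorbs. ∎

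*Proof of Corollary 5.3.* Put $T_0=\eta^{-1}\log(C_1/\varepsilon)$. At every multiple of $T_0$, start a copy of the filter of Theorem 3.1 with horizon $2T_0$. By stationarity, all copies use the same table, and only two run at any time.

At time $t\ge T_0$, use the older copy, whose age $u$ lies in $[T_0,2T_0)$. In mean it is within $\sqrt2\,\varepsilon$ of $\pi_{t,u}$, which is within $\varepsilon$ of $\pi_t$. The size follows from (3.2) with $T=2T_0$. ∎
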